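\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newcommand{\tw}{\textup{tw}}
\newcommand{\Apex}{\textup{Apex}}
\begin{document}

\mainmatter

\title{Planar Vertex Deletion in Quadratic Time:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
The $k$-\textsc{Apex} problem asks whether a graph can be made planar by removing at most $k$ vertices.
Marx and Schlotter gave an explicit algorithm that finds such vertices in time $O(f(k)n^2)$.
We give a short proof of their theorem.
Earlier proofs must first locate the vertices that keep a large grid from being flat,
using either flow computations or an approximate solution obtained by iterative compression or recursion.
We show that it is enough to join $2k+1$ suitable vertices by a forest
and to branch on the vertices of degree at least three in this forest.

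\noindent {\bf Keywords:} Vertex planarization, Apex graph, FPT algorithm, Irrelevant vertex.
\end{abstract}

\section{Introduction}

Many algorithms for planar graphs still work if the input has a few exceptional vertices,
provided that these vertices are known.
This motivates the $k$-\textsc{Apex} problem, where we look for at most $k$ vertices of an $n$-vertex graph
whose removal leaves a planar graph.
The problem is NP-hard \cite{lew80}, so it is natural to ask for a \emph{fixed-parameter} (FPT) algorithm,
that is, one with running time $f(k)n^{O(1)}$.

The existence of a cubic algorithm for each $k$ follows from the work of Robertson and Seymour \cite{sey95,sey04}.
Marx and Schlotter \cite{mar12} gave the first direct algorithm, and proved the following.

\begin{theorem}
\label{main}
There are a computable function $f$ and an algorithm that, given an $n$-vertex graph $G$ and an integer $k\geq 0$,
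runs in time $O(f(k)n^2)$ and either returns a set $X$ of at most $k$ vertices such that $G-X$ is planar,
or correctly reports that there is no such set.
\end{theorem}

Their algorithm follows the scheme used by Grohe \cite{gro04} for the crossing number.
A graph of small treewidth is handled by Courcelle's Theorem, and a graph of large treewidth contains a large grid.
If some part of the grid is \emph{flat}, meaning that it is planar together with everything attached to its interior,
then its middle is irrelevant and can be deleted.
The main difficulty is that there may be no flat part, since a single vertex can be attached to the whole grid.
In \cite{mar12} such ``well-attached'' vertices are detected by flow computations,
and a sequence of counting arguments shows that a flat part exists once they are gone.

Later proofs deal with this difficulty by first computing a solution that is somewhat too large.
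The simplest one we know is in the textbook of Cygan et al.\ \cite[Sect.~7.8]{cyg15};
see \cite{koc19} for a version on surfaces.
It uses iterative compression \cite{ree04}.
As each of the $n$ compression steps may search for an irrelevant vertex up to $n$ times,
it does not give the quadratic bound.
Kawarabayashi \cite{kaw09} achieved linear time, and Jansen, Lokshtanov, and Saurabh \cite{jan14}
achieved time $2^{O(k\log k)}n$.
These stronger bounds take considerably more work.
The former relies on deep results on graph minors, and the latter on an analysis of contracted matchings
and a Baker-type reduction.
The quadratic algorithm of Sau, Stamoulis, and Thilikos \cite{sau22}, which covers more general graph classes,
uses flows together with the Flat Wall Theorem.

In this paper we prove Theorem~\ref{main} with neither flows nor an approximate solution.
The idea is as follows.
Take $2k+1$ non-flat parts of the grid, in a region that a solution $X$ avoids.
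Delete a cycle around each part, and join the centers of the parts by a forest as far as this is possible.
As no part is flat, every center can reach $X$, so the forest has at most $k$ components.
As $G-X$ is planar, deleting $X$ separates all $2k+1$ centers.
Hence $X$ contains one of the few vertices of degree at least three in the forest, and we can try all of them.

This argument (Lemma~\ref{forest}) and a simple observation on $K_{3,3}$ minors (Lemma~\ref{separate})
take the place of Lemmas 3--7 in the arXiv version of \cite{mar12}.
We also replace the hexagonal grid by a sparser graph, for which no facts about unique embeddings are needed,
and we do without the algorithm of Perkovi\'c and Reed \cite{per00}.
Apart from textbook facts, we use only the planar grid theorem, the theorems of Bodlaender and Courcelle,
and linear-time planarity testing, all of which are also used in \cite{mar12}.
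We make no attempt to compete with the running time of \cite{jan14}.

Several ingredients are not new.
The two-phase scheme is that of \cite{gro04,mar12}. It rests on the irrelevant vertex technique \cite{sey95}
and on the flat grids of Thomassen \cite{tho97}.
Reduction~A below is a version of the known irrelevant vertex rule for this problem \cite{mar12,jan14,cyg15}.
We prove it in full, through a special case (Lemma~\ref{glue}) of the classical planarity criterion
in terms of the bridges of a cycle, which serves the same purpose in \cite{jan14,jan22}.
Chains of walls appear in the work of Chuzhoy \cite{chu15},
and branching on a set that meets every solution appears in \cite{sau22},
where the set comes from iterative compression and the Flat Wall Theorem.
The closest relative of our forest argument that we know of is due to Jansen and W{\l}odarczyk \cite{jan22},
who find a vertex contained in every solution by inspecting spanning trees of the branch sets of a grid minor.

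Section~\ref{notation} fixes the notation and Sect.~\ref{overview} gives an outline and the tools.
The two phases of the algorithm are presented in Sect.~\ref{phase_I} and~\ref{phase_II}.

\section{Notation}
\label{notation}

All graphs are finite and simple. For minors, subdivisions, and the treewidth $\tw(G)$ we follow \cite{die}.
We often identify a subgraph with its vertex set.
For $A\subseteq V(G)$, we write $G[A]$ for the subgraph induced by $A$,
and $N(A)$ for the set of vertices outside $A$ having a neighbor in $A$.
If $G[A]$ is connected, then $G/A$ is the graph obtained by contracting $A$ to a single vertex.

Let $Q_h$ be the graph on the vertex set $\{0,\dots,h\}\times\mathbb{Z}_4$ in which $(i,t)$ is joined
\begin{itemize}
\item to $(i,t+1)$ for all $i$ and $t$, and
\item to $(i+1,t)$ if $i<h$ and $i+t$ is even.
\end{itemize}
Thus $Q_h$ consists of $h+1$ concentric $4$-cycles, where consecutive cycles are joined by two opposite edges,
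in alternating directions.
A \emph{nest} of height $h$ is a subdivision of $Q_h$.
Its \emph{rings} $C_0,\dots,C_h$ are the cycles arising from these $4$-cycles,
the \emph{corners} of $C_i$ are the four vertices $(i,t)$, and its \emph{center} is the corner $(0,0)$ of $C_0$.
We call $C_h$ the \emph{outer ring} and $C_{h-1}$ the \emph{fence} of the nest.

The outer ring of $Q_h$ has two opposite corners of degree two, which we call left and right.
Let $L_k$ be obtained from a sequence of $2k+1$ disjoint copies of $Q_{k+3}$
by adding an edge from the right corner of each copy, except the last, to the left corner of the next one
(see Fig.~\ref{fig_chain}). Note that $L_k$ has maximum degree three.
A \emph{chain} is a subdivision of $L_k$, where $k$ is always the current parameter.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=0.32]
\foreach \x in {0,11,22}{
\begin{scope}[shift={(\x,0)}]
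\foreach \s in {1,2,3,5}{\draw (-\s,-\s) rectangle (\s,\s);}
\draw[line width=1.4pt] (-4,-4) rectangle (4,4);
\draw (1,0)--(2,0) (-1,0)--(-2,0) (3,0)--(4,0) (-3,0)--(-4,0);
\draw (0,2)--(0,3) (0,-2)--(0,-3) (0,4)--(0,5) (0,-4)--(0,-5);
\fill (1,0) circle (0.25);
\end{scope}}
\draw (5,0)--(6,0) (16,0)--(17,0);
\end{tikzpicture}
\end{center}
\caption{A chain for $k=1$, drawn as a subgraph of a grid. The fences are bold and the centers are marked by dots.}
\label{fig_chain}
\end{figure}

\section{Problem Definition and Overview of the Algorithm}
\label{overview}

A \emph{solution} for $(G,k)$ is a set $X\subseteq V(G)$ with $|X|\leq k$ for which $G-X$ is planar.
We write $G\in\Apex(k)$ if there is one.

\begin{center}
\fbox{\parbox{11cm}{
$k$-\textsc{Apex} problem: \\[2pt]
\begin{tabular}{p{1cm}p{9.5cm}}
Input: & A pair $(G,k)$, where $G$ is a graph and $k\geq 0$ is an integer. \\
Task: & Return a solution for $(G,k)$, or report that $G\notin\Apex(k)$.
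\end{tabular}
}}
\end{center}

Our algorithm $\mathcal{A}$ is recursive.
As long as the treewidth is large, Phase~I finds $k+1$ disjoint chains.
It then either deletes an irrelevant vertex, or branches into at most $2k(k+1)$ instances with parameter $k-1$.
When the treewidth is small, Phase~II solves the instance directly.

We need three standard results.
In the last one, MSO stands for monadic second-order logic,
with variables for vertices, edges, and sets of these, and with the incidence relation.

\begin{theorem}[Robertson, Seymour, and Thomas \cite{sey94}]
\label{grid}
Every planar graph of treewidth greater than $6r-5$ has the $r\times r$ grid as a minor.
\end{theorem}

\begin{theorem}[Bodlaender \cite{bod96}]
\label{bodlaender}
Given an $n$-vertex graph $G$ and an integer $w$, one can decide whether $\tw(G)\leq w$
in time $g(w)n$, where $g$ is computable.
\end{theorem}

\begin{theorem}[Courcelle's Theorem, search version \cite{cou90,arn91,flu02}]
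\label{mso}
Given an MSO-formula $\varphi$, an integer $w$, and an $n$-vertex graph $G$ with $\tw(G)\leq w$,
one can find values of the free variables that satisfy $\varphi$ in $G$, or conclude that there are none,
in time $g(|\varphi|,w)n$, where $g$ is computable.
\end{theorem}

For every graph $J$ one can write down an MSO-formula $\textup{sub}_J$ describing the subdivisions of $J$ in $G$.
It has a free vertex variable $y_v$ for each $v\in V(J)$ and a free edge set variable $Y_{uv}$ for each $uv\in E(J)$.
It says that the vertices $y_v$ are distinct, that each $Y_{uv}$ is the edge set of a path from $y_u$ to $y_v$,
and that no inner vertex of such a path is one of the vertices $y_v$ or lies on another of the paths.
Being such a path is expressible: it means that $Y_{uv}$ is inclusion-minimal among the edge sets
that have an edge leaving every vertex set which contains $y_u$ but not $y_v$.

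From now on, \emph{linear time} means time linear in the size of the graph,
with a factor that is a computable function of $k$. We set
\[
r=(2k+1)(2k+9) \qquad\text{and}\qquad w=6r-5+k .
\]

\begin{lemma}
\label{find}
There is a linear-time algorithm $\mathcal{B}$ that, given $k$ and a graph $H$ with $\tw(H)=w+1$,
either finds $k+1$ disjoint chains in $H$ or correctly reports that $H\notin\Apex(k)$.
\end{lemma}

\begin{proof}
Let $J$ be the disjoint union of $k+1$ copies of $L_k$, and apply Theorem~\ref{mso} to $\textup{sub}_J$ and $H$.
We have to show that a subdivision of $J$ exists if $(H,k)$ has a solution $X$.
In this case $H-X$ is planar and $\tw(H-X)\geq\tw(H)-k>6r-5$,
so $H$ has the $r\times r$ grid as a minor by Theorem~\ref{grid}.

The $k+4$ concentric squares of the $(2k+9)\times(2k+9)$ grid are the rings of a nest of height $k+3$,
whose corners are the midpoints of their sides.
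Placing $2k+1$ such nests side by side as in Fig.~\ref{fig_chain},
we get a chain in any $2k+9$ consecutive rows of the $r\times r$ grid.
Hence $J$ is a minor of $H$.
Since $J$ has maximum degree three, $H$ also contains a subdivision of $J$ \cite[Sect.~1.7]{die}.
\qed
\end{proof}

\section{Phase I of Algorithm $\mathcal{A}$}
\label{phase_I}

Both reductions of this phase rely on the following property of nests.

\begin{lemma}
\label{separate}
Let a planar graph $H$ contain a nest with rings $C_0,\dots,C_h$, and let $0<i<j\leq h$.
Then every path in $H$ from $C_0$ to $C_j$ meets $C_i$.
\end{lemma}

\begin{proof}
Deleting $C_i$ from the nest leaves two components, $I\supseteq C_0$ and $O\supseteq C_j$.
Two opposite corners $p,p'$ of $C_i$ have neighbors in $I$, and the other two corners $q,q'$ have neighbors in $O$.
Suppose that $H-C_i$ has a path from $I$ to $O$.
A shortest such path has no inner vertex in the nest.
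Together with the four arcs of $C_i$ between its corners,
it yields a $K_{3,3}$ minor with sides $\{I,q,q'\}$ and $\{O,p,p'\}$, a contradiction.
\qed
\end{proof}

\textbf{Reduction A: Flat nests.}
Consider a nest of height $k+3$ in $G$ with center $a$ and fence $D$,
and let $K$ be the component of $G-D$ containing $a$.
The nest is \emph{flat} in $G$ if $G[K\cup D]$ is planar.
This can be checked in linear time by a graph search and a planarity test \cite{hop74}.
Reduction~A deletes the center of a flat nest.
To justify it, we need a way to combine two drawings.

\begin{lemma}
\label{glue}
Let $C$ be a cycle in a graph $G$, and let $A$ be a component of $G-C$.
If $G[A\cup C]$ and $G/A$ are planar, then so is $G$.
\end{lemma}

\begin{proof}
Draw both graphs on the sphere, and note that $N(A)\subseteq C$.
In the drawing of $G[A\cup C]$, the connected graph $A$ and its edges to $N(A)$
lie in a closed disc $\Delta$ bounded by $C$, and they meet its boundary only in $N(A)$.

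In the drawing of $G/A$, the edges at the contracted vertex form a star with leaf set $N(A)$.
This star also lies in a disc bounded by $C$,
so its edges leave the contracted vertex in the cyclic order in which $N(A)$ appears on $C$.
Thicken the star to a closed disc $\Delta'$ that meets the drawing of $G-A$ only in the points of $N(A)$,
which lie on its boundary in this order.
As the cyclic orders agree, there is a homeomorphism from $\Delta$ to $\Delta'$
that maps each vertex of $N(A)$ to its counterpart.
Replacing the star by the image of $A$ and its edges to $N(A)$, we get a drawing of $G$ without crossings.
\qed
\end{proof}

\begin{lemma}
\label{irrelevant}
Let $a$ be the center of a flat nest in $G$.
Then every solution $X$ for $(G-a,k)$ is a solution for $(G,k)$.
\end{lemma}

\begin{proof}
Let $C_0,\dots,C_{k+3}$ be the rings, and for $1\leq i\leq k+2$ let $K_i$ be the component of $G-C_i$ containing $a$.
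The graph $H=G[K_{k+2}\cup C_{k+2}]$ is planar, and it contains a nest with rings $C_0,\dots,C_{k+2}$.
We claim that
\begin{equation}
\label{nested}
K_i\cup C_i\subseteq K_j \qquad\text{for } 1\leq i<j\leq k+2 .
\end{equation}
Indeed, a path in $G$ from $a$ to $C_j$ stays in $H$ up to its first vertex on $C_j\cup C_{k+2}$,
so it meets $C_i$ by Lemma~\ref{separate}.
Thus the connected set $K_i\cup C_i$ avoids $C_j$. As it contains $a$, the claim follows.

Since $|X|\leq k$, there are indices $1\leq i<j\leq k+2$ such that $X$ avoids both $C_i$ and $C_j$.
Let $G'=G-(X\setminus K_i)$. As $G-X$ is a subgraph of $G'$, it suffices to prove that $G'$ is planar.
We apply Lemma~\ref{glue} to $G'$, the cycle $C_j$, and the component $A$ of $G'-C_j$ that contains $K_i\cup C_i$.

First, $A\cup C_j\subseteq K_j\cup C_j\subseteq V(H)$ by (\ref{nested}), so $G'[A\cup C_j]$ is planar.
Second, we have $N(K_i)\subseteq C_i\subseteq A\setminus K_i$.
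Hence $A\setminus K_i$ is connected, because any passage through $K_i$ can be replaced by an arc of $C_i$.
Moreover, every edge leaving $A$ starts in $A\setminus K_i$. Therefore
\[
G'/A \;=\; (G'-K_i)\,/\,(A\setminus K_i).
\]
Since $G'-K_i$ is a subgraph of the planar graph $G-a-X$, it follows that $G'/A$ is planar as well.
\qed
\end{proof}

\textbf{Reduction B: Branching on a forest.}
If no nest is flat, then a spanning forest tells us where to look for a vertex of the solution.

\begin{lemma}
\label{forest}
Given a chain in $G$ none of whose nests is flat in $G$, we can find in linear time a set $S$ of at most $2k$ vertices
such that every solution for $(G,k)$ that avoids the chain contains a vertex of $S$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_{2k+1}$ be the centers and $D_1,\dots,D_{2k+1}$ the fences of the nests,
and let $G^\circ=G-(D_1\cup\dots\cup D_{2k+1})$.
Take a spanning tree of each component of $G^\circ$ that contains a center,
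and repeatedly delete leaves that are not centers.
Let $F$ be the resulting forest, and let $S$ be the set of vertices of degree at least three in $F$.
Since $F$ has at most $2k+1$ leaves, $|S|\leq 2k$.

Let $X$ be a solution that avoids the chain. Then $X\subseteq V(G^\circ)$, and the chain lies in the planar graph $G-X$.
Let $A_p$ be the component of $G-X-D_p$ containing $a_p$.
By Lemma~\ref{separate}, $A_p$ avoids the outer ring of the $p$-th nest.
Every vertex of the other nests is joined to this ring by a path of the chain that avoids $D_p$.
Thus $A_p$ is disjoint from all the other nests, and in particular $A_p\subseteq V(G^\circ)$.
We draw two conclusions.
\begin{itemize}
\item
\emph{$F$ has at most $k$ components.}
If $A_p$ had no neighbor in $X$, then it would be a component of $G-D_p$.
As $G[A_p\cup D_p]$ is a subgraph of $G-X$, the $p$-th nest would be flat.
So every component of $G^\circ$ that contains a center also contains a vertex of $X$.
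\item
\emph{$F-X$ has at least $2k+1$ components.}
The component of $F-X$ containing $a_p$ lies in $A_p$, so it contains no other center.
\end{itemize}
Deleting a vertex of degree at most two increases the number of components by at most one,
and it increases no degree.
So if $X$ avoided $S$, then $F-X$ would have at most $k+|X|\leq 2k$ components, a contradiction.
\qed
\end{proof}

\textbf{Algorithm for Phase I.}
The steps of Phase~I are listed in Fig.~\ref{alg}.
We look for chains in an induced subgraph $G[U]$ that grows by one vertex at a time,
which keeps its treewidth bounded.
The two reductions, however, always refer to the whole graph $G$.

\begin{figure}[t]
\begin{center}
\fbox{\parbox{11cm}{
\textbf{Phase I of algorithm \mbox{\boldmath $\mathcal{A}$} on input \mbox{\boldmath $(G,k)$}:} \\[4pt]
\begin{tabular}{lp{10.2cm}}
0. & If $|E(G)|>(k+3)|V(G)|$, return ``No solution.'' Otherwise set $U:=\emptyset$. \\[4pt]
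1. & While $\tw(G[U])\leq w$ do: if $U=V(G)$, return the result of Phase~II on $(G,k)$;
     otherwise add a vertex of $G-U$ to $U$. \\[4pt]
2. & Run $\mathcal{B}$ on $G[U]$. If it does not find $k+1$ disjoint chains, return ``No solution.'' \\[4pt]
3. & If a nest of one of these chains is flat in $G$, delete its center from $G$ and from $U$, and go to Step~1. \\[4pt]
4. & Apply Lemma~\ref{forest} to each of the $k+1$ chains, and let $S^*$ be the union of the sets obtained.
     For each $v\in S^*$, run $\mathcal{A}$ on $(G-v,k-1)$; if this gives a set $X$, return $X\cup\{v\}$.
     If no call gives a set, return ``No solution.''
\end{tabular}
}}
\end{center}
\caption{The reduction and branching steps.}
\label{alg}
\end{figure}

We check that each step is correct.
In Step~0, a graph in $\Apex(k)$ with $n$ vertices has at most $kn$ edges incident with a solution,
and at most $3n$ other edges.
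A vertex is added to $U$ only when $\tw(G[U])\leq w$, so $\tw(G[U])\leq w+1$ holds throughout.
Hence $\tw(G[U])=w+1$ in Step~2, and Lemma~\ref{find} applies.
If $\mathcal{B}$ finds no chains, then $G[U]\notin\Apex(k)$, and so $G\notin\Apex(k)$.
In Step~3, deleting a vertex cannot take $G$ out of $\Apex(k)$,
and by Lemma~\ref{irrelevant} any solution found afterwards is also a solution for the graph before the deletion.

In Step~4, every solution avoids one of the $k+1$ disjoint chains,
so by Lemma~\ref{forest} it contains a vertex of $S^*$.
Thus $G\in\Apex(k)$ if and only if $G-v\in\Apex(k-1)$ for some $v\in S^*$,
and adding $v$ to a solution for $(G-v,k-1)$ gives one for $(G,k)$.
For $k=0$ we have $S^*=\emptyset$, so the parameter never becomes negative.

It remains to bound the running time. By Step~0, the graph has at most $(k+3)n$ edges.
Each vertex enters $U$ at most once and is deleted at most once.
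So there are $O(n)$ treewidth tests and $O(n)$ executions of Steps~2 and~3, while Step~4 is reached at most once.
By Theorem~\ref{bodlaender} and Lemmas~\ref{find} and~\ref{forest}, each of these takes linear time,
if we do not count the recursive calls.
Apart from those calls, Phase~I therefore takes time $O(f'(k)n^2)$ for a computable function $f'$.

\section{Phase II of Algorithm $\mathcal{A}$}
\label{phase_II}

In Phase~II we have $\tw(G)\leq w$.
By Kuratowski's Theorem, a vertex set $X$ is a solution if and only if it does not have $k+1$ distinct elements
and it meets every subdivision of $K_5$ and of $K_{3,3}$ in $G$.
The latter condition says that whenever $\textup{sub}_{K_5}$ or $\textup{sub}_{K_{3,3}}$ is satisfied,
some edge in one of the sets $Y_{uv}$ has an endpoint in $X$.
Thus the solutions are described by an MSO-formula with free variable $X$ that can be computed from $k$.
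By Theorem~\ref{mso}, we find a solution or conclude that there is none in linear time.

Together with Sect.~\ref{phase_I}, this shows by induction on $k$ that $\mathcal{A}$ is correct.
The recursion has depth at most $k$, and each call makes at most $|S^*|\leq 2k(k+1)$ further calls.
So there are at most $(2k(k+1)+1)^k$ calls in total, and the running time is $O(f(k)n^2)$ for a computable function $f$.
This proves Theorem~\ref{main}.

\begin{remark}
The graphs that reach Phase~II have treewidth $O(k^2)$, whereas the bound in \cite{mar12} is $O(k^{7/2})$.
On the other hand, the first phase in \cite{mar12} produces a single instance,
while ours may produce $2^{O(k\log k)}$ of them.
\end{remark}

\begin{thebibliography}{99}

\bibitem{arn91}
S.~Arnborg, J.~Lagergren, D.~Seese:
Easy problems for tree-decomposable graphs.
J. Algorithms 12, 308--340 (1991)

\bibitem{bod96}
H.~L.~Bodlaender:
A linear-time algorithm for finding tree-decompositions of small treewidth.
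SIAM J. Comput. 25, 1305--1317 (1996)

\bibitem{chu15}
J.~Chuzhoy:
Improved bounds for the flat wall theorem.
In: SODA 2015. arXiv:1410.0276

\bibitem{cou90}
B.~Courcelle:
The monadic second-order logic of graphs. I. Recognizable sets of finite graphs.
Inform. Comput. 85, 12--75 (1990)

\bibitem{cyg15}
M.~Cygan, F.~V.~Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, S.~Saurabh:
Parameterized Algorithms. Springer (2015)

\bibitem{die}
R.~Diestel:
Graph Theory, 5th edition. Springer (2017)

\bibitem{flu02}
J.~Flum, M.~Frick, M.~Grohe:
Query evaluation via tree-decompositions.
J. ACM 49, 716--752 (2002)

\bibitem{gro04}
M.~Grohe:
Computing crossing numbers in quadratic time.
J. Comput. Syst. Sci. 68, 285--302 (2004)

\bibitem{hop74}
J.~E.~Hopcroft, R.~E.~Tarjan:
Efficient planarity testing.
J. ACM 21, 549--568 (1974)

\bibitem{jan14}
B.~M.~P.~Jansen, D.~Lokshtanov, S.~Saurabh:
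A near-optimal planarization algorithm.
In: SODA 2014, 1802--1811

\bibitem{jan22}
B.~M.~P.~Jansen, M.~W{\l}odarczyk:
Lossy planarization: a constant-factor approximate kernelization for planar vertex deletion.
In: STOC 2022. arXiv:2202.02174

\bibitem{kaw09}
K.~Kawarabayashi:
Planarity allowing few error vertices in linear time.
In: FOCS 2009, 639--648

\bibitem{koc19}
T.~Kociumaka, M.~Pilipczuk:
Deleting vertices to graphs of bounded genus.
Algorithmica 81 (2019). arXiv:1706.04065

\bibitem{lew80}
J.~M.~Lewis, M.~Yannakakis:
The node-deletion problem for hereditary properties is NP-complete.
J. Comput. Syst. Sci. 20, 219--230 (1980)

\bibitem{mar12}
D.~Marx, I.~Schlotter:
Obtaining a planar graph by vertex deletion.
Algorithmica 62, 807--822 (2012). arXiv:0812.4919

\bibitem{per00}
L.~Perkovi\'c, B.~Reed:
An improved algorithm for finding tree decompositions of small width.
Int. J. Found. Comput. Sci. 11, 365--371 (2000)

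\bibitem{ree04}
B.~Reed, K.~Smith, A.~Vetta:
Finding odd cycle transversals.
Oper. Res. Lett. 32, 299--301 (2004)

\bibitem{sey95}
N.~Robertson, P.~D.~Seymour:
Graph minors. XIII. The disjoint paths problem.
J. Combin. Theory Ser. B 63, 65--110 (1995)

\bibitem{sey04}
N.~Robertson, P.~D.~Seymour:
Graph minors. XX. Wagner's conjecture.
J. Combin. Theory Ser. B 92, 325--357 (2004)

\bibitem{sey94}
N.~Robertson, P.~D.~Seymour, R.~Thomas:
Quickly excluding a planar graph.
J. Combin. Theory Ser. B 62, 323--348 (1994)

\bibitem{sau22}
I.~Sau, G.~Stamoulis, D.~M.~Thilikos:
$k$-apices of minor-closed graph classes. II. Parameterized algorithms.
ACM Trans. Algorithms 18 (2022). arXiv:2004.12692

\bibitem{tho97}
C.~Thomassen:
A simpler proof of the excluded minor theorem for higher surfaces.
J. Combin. Theory Ser. B 70, 306--311 (1997)

\end{thebibliography}

\end{document}
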